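\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[From Burau to Schlesinger]{From Burau to Schlesinger\\ via Hurwitz and Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-parameter family of finite braid group orbits of sextuples of pseudo-reflections in $\GL_3(\IC)$, generically of size $480$, and write down the corresponding algebraic isomonodromic deformation. With finitely many exceptions, no middle convolution of these tuples is virtually abelian, has rank two, or is a pull-back. So the constructions that account for the algebraic solutions of Painlev\'e VI do not account for all finite orbits of pseudo-reflections.

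We also prove an obstruction valid in every rank and genus: an irreducible local system with unipotent local monodromies, one of which is a transvection, has infinite mapping class group orbit.
\end{abstract}

\maketitle

\section{Introduction}

For $\la\in\IC^*$ the matrices
\begin{equation}\label{eq:burau}
r_1=\begin{pmatrix}\la&1&0\\0&1&0\\0&0&1\end{pmatrix},\quad
r_2=\begin{pmatrix}1&0&0\\-\la&\la&1\\0&0&1\end{pmatrix},\quad
r_3=\begin{pmatrix}1&0&0\\0&1&0\\0&-\la&\la\end{pmatrix}
\end{equation}
define the reduced Burau representation of the four-string braid group. They are pseudo-reflections, meaning that each $r_i-1$ has rank one. We will show that the conjugacy class of the sextuple
\begin{equation}\label{eq:six}
(r_1,r_2,r_3,r_1,r_2,r_3)
\end{equation}
has a finite orbit under the six-string braid group, for every $\la$. It is the monodromy of an explicit rank three Fuchsian system with poles at $a_1,\dots,a_6,\infty$, whose coefficients are algebraic functions of the $a_j$.

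To explain why this is of interest, let us recall the search for a nonlinear version of Schwarz's list. Boalch \cite{Bo}, extending Dubrovin--Mazzocco \cite{DM}, viewed Painlev\'e VI as the isomonodromy equation of a triple of pseudo-reflections. He showed that the Fourier--Laplace transform gives an action of $\IC^*$ on tuples of pseudo-reflections which commutes with the braid group. We call this action the \emph{shift}; it is a form of Katz's middle convolution \cite{Ka,DR}. As far as we know, the irreducible finite orbits of pseudo-reflections in the literature are all shifts of tuples of the following kinds:

\begin{enumerate}
\item Tuples generating a virtually abelian group. These include the finite complex reflection groups and the infinite monomial groups.
\item Pull-backs of a fixed local system along a family of rational maps, as in Doran \cite{Do}, Kitaev \cite{Ki} and Diarra \cite{Di}.
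\item Tuples of rank at most two. Their finite orbits have been classified; see Lisovyy--Tykhyy \cite{LT}, Lam--Landesman--Litt \cite{LLL} and Bronstein--Maret \cite{BM}.
\end{enumerate}

For triples there is nothing else, since every triple shifts to rank at most two. For real reflections see Stefanov \cite{St} and Michel \cite{Mi}. It is natural to ask whether these three sources suffice in general. Our main result (Theorems \ref{thm:orbit} and \ref{thm:ineq}) is that they do not:

\begin{quote}\em
The orbit of \eqref{eq:six} is finite for all $\la$. For all but finitely many $\la$ it has $480$ elements, and none of its shifts is of kind (1), (2) or (3).
\end{quote}

The idea is to replace the curve at the target of a pull-back by the configuration space of four points. Certain genus one covers of the line carry an essentially unique second function, and its values on a fibre provide such a configuration.

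Our second result (Theorem \ref{thm:obstruction}) excludes a whole class of local monodromies from the list. An irreducible local system with finite orbit cannot have unipotent local monodromies of which one is a transvection. The use of nonabelian Hodge theory on a family of curves follows Landesman--Litt \cite{LL}. Their theorem needs the rank to be small compared with the genus, whereas here neither is restricted.

These results fall short of a classification in higher rank, which is the problem one would really like to solve (cf.\ \cite{Li}). We do not know whether our family is the largest of its kind.

The paper is arranged as follows. Section \ref{sn:orbits} constructs the orbit, and determines which repetitions of the Burau generators behave in the same way. Section \ref{sn:solution} gives the Fuchsian system. Section \ref{sn:ineq} proves the inequivalence theorem. Section \ref{sn:obstruction}, which is independent of the others, proves the obstruction.

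\section{Braid group orbits}\label{sn:orbits}

The braid group $\cB_n$ acts on $n$-tuples of elements of any group by the Hurwitz moves
$$(\dots,a,b,\dots)\mapsto(\dots,aba^{-1},a,\dots).$$
By the \emph{orbit} of a tuple we mean the orbit of its class under overall conjugation.

Let $\si_1,\dots,\si_{d-1}$ be the Artin generators of $\cB_d$. The reduced Burau representation $\rho_\la$ acts on a space with basis $e_1,\dots,e_{d-1}$ by $\rho_\la(\si_i)=1+e_i\otimes\al_i$, where
$$\al_i(e_i)=\la-1,\qquad \al_i(e_{i+1})=1,\qquad \al_{i+1}(e_i)=-\la,$$
and the other $\al_i(e_j)$ vanish. Write $T_{d,k}$ for the tuple $(\si_1,\dots,\si_{d-1})$ repeated $k$ times. Thus \eqref{eq:six} is $\rho_\la(T_{4,2})$.

\begin{thm}\label{thm:orbit}
a) The orbit of $T_{4,2}$ has exactly $480$ elements. The orbit of $\rho_\la(T_{4,2})$ has at most $480$ elements, with equality for all but finitely many $\la$.

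b) If $\la$ is not a root of unity, the orbit of $\rho_\la(T_{d,k})$ is finite if and only if $d=2$, or $k=1$, or $(d,k)$ is one of $(3,2),(3,3),(4,2)$. In these cases it is finite for every $\la$.
\end{thm}

The case $k=1$ is classical \cite{Lo}, and $(3,3)$ gives Diarra's pull-back family with six poles \cite{Di}. We include them because the same argument covers all three cases.

\subsection*{The finite cases}
Let $(d,k)$ be $(d,1)$, $(3,3)$ or $(4,2)$, and put $n=k(d-1)$. Call a connected cover $x:E\to\IP^1$ of degree $d$ \emph{admissible} if it has exactly $n$ finite branch values, each with monodromy a transposition, and its poles have orders
$$(d),\qquad (1,1,1),\qquad (2,2)$$
respectively. By Riemann--Hurwitz, $E$ has genus $0,1,1$ respectively. Let $D$ be the reduced divisor of poles of $x$.

\begin{lem}\label{lem:y}
There is a function $y\in H^0(E,\mathcal O(D))$ which is not a polynomial in $x$. It is unique up to $y\mapsto cy+b(x)$, with $c\ne0$ and $b$ a polynomial. The map $(x,y)$ embeds $E\setminus D$ in $\IC^2$. In the case $(4,2)$, $b$ is constant and the image has equation
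\begin{equation}\label{eq:f}
f(x,y):=\bigl(x-g(y)\bigr)^2-q(y)=0,
\end{equation}
where $\deg g\le2$, $q$ is a squarefree quartic, and $f$ has degree four in $y$.
\end{lem}

\begin{proof}
In the first case $y$ is a coordinate on $E\setminus D\cong\IC$. In the second, $1,x,y$ is a basis of $H^0(\mathcal O(D))$, and it embeds $E$ as a plane cubic.

In the third case $H^0(\mathcal O(D))$ has a basis $1,y$. The map $y$ has degree two and is unramified over $\infty$, so $E\setminus D$ is the smooth curve $w^2=q(y)$ for a squarefree quartic $q$. The space $H^0(\mathcal O(2D))$ has basis $1,y,y^2,w$, whence $x=g(y)+\kappa w$.

The monodromy group of $x$ is transitive and generated by transpositions, so it is $S_4$. In particular $x$ does not factor through $y$, and $\kappa\neq0$. Rescale $w$ so that $\kappa=1$. Then $(w,y)\mapsto(x,y)$ is an automorphism of $\IC^2$, and we obtain \eqref{eq:f}. The degree of $f$ in $y$ is the degree of the cover $x$.
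\end{proof}

If $a_1,\dots,a_n$ are the finite branch values, then $z\mapsto y(x^{-1}(z))$ maps $\IC\setminus\{a_j\}$ to the space of $d$-element subsets of $\IC$. A different choice of $y$ gives a homotopic map. So the cover determines a homomorphism
$$\beta_E:\pi_1(\IC\setminus\{a_j\})\to\cB_d$$
up to conjugation. Fix the $a_j$ and a standard system of loops, and let $X$ be the set of classes of $n$-tuples obtained in this way. It is finite, since there are finitely many covers with given degree and branch values.

The set $X$ is invariant under $\cB_n$. Indeed, when the $a_j$ move along a path, an admissible cover deforms with them. The spaces $H^0(\mathcal O(D))$ have constant dimension, so $y$ can be chosen continuously. The values of $\beta_E$ on the transported loops therefore stay the same up to conjugation. For a closed path, this says that the corresponding Hurwitz translate of $\beta_E$ is $\beta_{E'}$, where $E'$ is the cover at the end of the path.

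Next we check that $X$ contains $T_{d,k}$. Take a polynomial $q$ of degree $d$ with $d-1$ distinct nonzero critical values. For a suitable distinguished system of paths from $0$ to these values, the braid monodromy of $v\mapsto q^{-1}(v)$ is the classical tuple $(\si_1,\dots,\si_{d-1})$. The curve $q(y)=x^k$ is an admissible cover, and $y$ is as in Lemma \ref{lem:y}. The paths lift under $v=x^k$ to $k$ consecutive copies of themselves, based at $x=0$. The resulting tuple is $T_{d,k}$.

So $T_{d,k}$ has finite orbit in these three cases, as does its image in any representation. The case $d=2$ is trivial. Finally, \emph{a subtuple of a tuple with finite orbit has finite orbit}: Hurwitz moves carry the unwanted entries to one end without altering the others. This deals with $(3,2)$.

\subsection*{The number of branches}
Now take $(d,k)=(4,2)$. By Frobenius' character formula, the number of sextuples of transpositions in $S_4$ with product $(12)(34)$ is
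$$\frac{2\cdot6^6-6\cdot2^6}{24}=3872.$$
The intransitive ones use only $(12)$ and $(34)$, each an odd number of times, so there are $32$ of them. The other $3840$ generate $S_4$, and the centraliser of $(12)(34)$, of order $8$, acts freely on them. Hence there are $480$ admissible covers with given branch values. The cover is recovered from $\beta_E$ by projecting to $S_4$, so $|X|=480$.

Let $\cF\subset\IC^8$ be the set of pairs $(g,q)$ as in Lemma \ref{lem:y} for which $x$ has six distinct critical values on the curve \eqref{eq:f}. It is Zariski open, hence connected. Each of its points gives an admissible cover, and every admissible cover arises. A path in $\cF$ between two points with the same branch values projects to a braid. Thus $X$ is a single orbit.

At $\la=-1$ the representation $\rho_\la$ is the reflection representation of $S_4$. This is faithful and irreducible, and every automorphism of $S_4$ is inner. So the $480$ tuples give pairwise non-isomorphic irreducible representations of the free group at $\la=-1$, and they are separated by traces. Traces are Laurent polynomials in $\la$, so they remain separated for all but finitely many $\la$. This proves a).

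\subsection*{The infinite cases}
We use a standard property of Hurwitz moves.

\begin{lem}\label{lem:conj}
Suppose $\gamma$ commutes with the product of a tuple $T$, and is an entry of some Hurwitz translate of $T$. Then $\gamma T\gamma^{-1}$ is a Hurwitz translate of $T$.
\end{lem}

\begin{proof}
We may suppose $T=(\gamma,T')$. Moving $\gamma$ to the end gives $(\gamma T'\gamma^{-1},\gamma)$. Now move the last entry back to the front, leaving the others unchanged. It is conjugated by their product, with which it commutes.
\end{proof}

Every $T_{d,k}$ not listed in b) has a subtuple $(T,r)$ from the following table:
$$\begin{array}{c|c|c|c}
 & T & r & \gamma\\ \hline
d=3,\ k\ge4 & T_{3,3} & \si_1 & \si_2\\
d=4,\ k\ge3 & T_{3,3} & \si_3 & \si_2\\
d\ge5,\ k\ge2 & T_{4,2} & \si_4 & \si_2\si_3\si_2^{-1}
\end{array}$$
Lemma \ref{lem:conj} applies in each row. In the first two, the product of $T$ is central in $\cB_3$. In the third, conjugation by $\si_1\si_2\si_3$ exchanges $\si_2\si_3\si_2^{-1}$ and $\si_1\si_2\si_1^{-1}$, so its square commutes with $\gamma$. Hence the orbit of $(T,r)$ contains $(\gamma^NT\gamma^{-N},r)$ for all $N$.

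Dropping $\rho_\la$ from the notation, consider the conjugation invariant
$$\tau_N=\tr\bigl((\gamma^N\si_1\gamma^{-N}-1)(r-1)\bigr).$$
We have $\gamma^N=1+c_N\,e\otimes\al$ with $c_N=(\la^N-1)/(\la-1)$. Here $(e,\al)=(e_2,\al_2)$ in the first two rows, and $(e,\al)=(e_2+e_3,\al_2+\al_3)$ in the third. In the first row this gives
$$\tau_N=(\la-1-\la c_N)(\la-1-\la c_{-N})=(\la-1)^2+\la(\la^2-\la+1)c_Nc_{-N},$$
and in the other two it gives $\tau_N=\la^2c_Nc_{-N}$. Since
$$c_Nc_{-N}=\frac{2-\la^N-\la^{-N}}{(\la-1)^2},$$
$\tau_N$ takes infinitely many values when $\la$ is not a root of unity. This completes the proof of Theorem \ref{thm:orbit}.\qed

\section{The solution}\label{sn:solution}

Take $(g,q)\in\cF$, and let $(a_j,y_j)$, $j=1,\dots,6$, be the points where $f=f_y=0$. Define quadratic polynomials $p_j$ by
$$f(a_j,y)=(y-y_j)^2p_j(y).$$
For $s\in\IC$ put
$$P_j(y)=\frac{(2s+1)p_j(y)+(s+1)(y-y_j)p_j'(y)}{2p_j(y_j)}=P_{j0}+P_{j1}y+P_{j2}y^2,$$
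$$A_j=\begin{pmatrix}1\\y_j\\y_j^2\end{pmatrix}\begin{pmatrix}P_{j0}&P_{j1}&P_{j2}\end{pmatrix}.$$
Thus $A_j$ has rank at most one and trace $P_j(y_j)=s+\frac12$.

\begin{prop}\label{prop:system}
Suppose $4s\notin\IZ$ and let $\la=-e^{2\pi is}$. For every $(g,q)\in\cF$ the Fuchsian system
\begin{equation}\label{eq:system}
\frac{d\Phi}{dx}=\sum_{j=1}^6\frac{A_j}{x-a_j}\,\Phi
\end{equation}
has monodromy \eqref{eq:six}, with respect to suitable loops and a suitable basis of solutions.
\end{prop}

The affine freedom in $y$ may be used to make $f$ monic with no $y^3$ term. By Lemma \ref{lem:y}, only finitely many $(g,q)$ then remain for each choice of the $a_j$, and every choice of distinct $a_j$ occurs. So the $A_j$ are algebraic functions of the pole positions.

\begin{proof}
Consider the integrals
$$\Phi_k(x)=\int y^kf(x,y)^s\,dy,\qquad k=0,1,2,$$
over twisted cycles in the $y$-plane. For $4s\notin\IZ$ the three integrands form a basis of the twisted cohomology of the complement of the four roots. Braids of the roots act on the cycles by the reduced Burau representation, a half twist having nontrivial eigenvalue $-e^{2\pi is}$ (cf.\ \cite{DeM,Mc}). In view of section \ref{sn:orbits}, it is enough to show that $\Phi=(\Phi_0,\Phi_1,\Phi_2)^T$ satisfies \eqref{eq:system}.

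There are unique polynomials $U_k,W_k\in\IC(x)[y]$, of degrees at most $2$ and $3$, with
$$y^kf_x=U_kf+W_kf_y.$$
Integration by parts gives $\Phi'=A(x)\Phi$, where row $k$ of $A$ consists of the coefficients of $sU_k-\partial_yW_k$. The denominators divide the resultant of $f$ and $f_y$, so the finite poles of $A$ are simple and lie at the $a_j$.

To find the residues, interpolate at the four roots $\eta$ of $f(x,\cdot)$:
$$W_k=\sum_\eta\frac{\eta^kf_x(x,\eta)}{f_y(x,\eta)^2}\,\frac{f(x,y)}{y-\eta}.$$
As $x\to a_j$ two roots tend to $y_j$. For each of them $f_y^2\sim-2f_xf_{yy}\cdot(x-a_j)$, where $f_{yy}(a_j,y_j)=2p_j(y_j)$. This gives the residue of $W_k$, and then the equation defining $U_k,W_k$ gives that of $U_k$:
$$\operatorname{Res}W_k=-y_j^k\,\frac{(y-y_j)p_j}{2p_j(y_j)},\qquad
\operatorname{Res}U_k=y_j^k\,\frac{2p_j+(y-y_j)p_j'}{2p_j(y_j)}.$$
Hence $sU_k-\partial_yW_k$ has residue $y_j^kP_j$, as required.

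It remains to see that $A(x)\to0$ at infinity. Give $x$ weight two and $y$ weight one. The part of $f$ of top weight is $f_0=(x-g_2y^2)^2-q_4y^4$, where $g_2,q_4$ are the coefficients of $y^2$ in $g$ and $y^4$ in $q$. As $q_4\ne0$ and $g_2^2\neq q_4$, it has four distinct roots for $x\ne0$. Rescaling therefore shows that
$$t^{2+l-k}A_{kl}(t^2x)\to A^0_{kl}(x)\qquad(t\to\infty),$$
where $A^0$ is the matrix attached to $f_0$. Euler's identity $2x\,\partial_xf_0+y\,\partial_yf_0=4f_0$ gives
$$A^0=\frac1x\,\mathrm{diag}\bigl(2s+\tfrac12,\ 2s+1,\ 2s+\tfrac32\bigr).$$
The exponent $2+l-k$ is positive except when $(k,l)=(2,0)$, and there it is zero and $A^0_{20}=0$. So all entries of $A$ tend to zero.
\end{proof}

\begin{rmk}
The exponents of \eqref{eq:system} at infinity are resonant. We claim that the family has constant monodromy, but not that it is in Schlesinger's normal form in this gauge.
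\end{rmk}

\section{Inequivalence theorem}\label{sn:ineq}

\subsection*{The shift}
We recall the construction of \cite[\S3]{Bo}, with the order of the indices reversed and with $h$ in place of the $h^2$ used there.

Let $R_i=1+v_i\otimes\xi_i$, $i=1,\dots,n$, be pseudo-reflections, and put $u_{ij}=\xi_i(v_j)$. Write $u=\delta u_--u_+$, with $\delta$ diagonal and $u_-,u_+$ lower and upper unipotent. The rows of $u$ define pseudo-reflections of $\IC^n$, the $i$th having the $i$th basis vector as its root. By the Killing--Coxeter formula their product is
$$C=u_+^{-1}\delta u_-.$$
For $h\in\IC^*$ set
$$u^h=h\delta u_--u_+=u_+(hC-1).$$
The \emph{shift by $h$} is the tuple $(R^h_1,\dots,R^h_n)$ defined by the rows of $u^h$ on the space $V_h=\IC^n/\ker u^h$. Its product is induced by $hC$. The map $u\mapsto u^h$ commutes with the braid group action \cite[\S3]{Bo}, so it preserves finite orbits.

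Apply this to \eqref{eq:six}, assuming $\la^4\ne1$. The graph joining $i$ and $j$ when $u^h_{ij}u^h_{ji}\neq0$ is connected. A nonzero invariant subspace of $V_h$ contains a root, hence all the roots, so $V_h$ is irreducible. The matrix $(\al_i(e_j))_{i,j\le3}$ has determinant $(\la-1)(\la^2+1)\ne0$, so $V_1$ is the original representation.

We say a tuple is \emph{of pull-back type} if the following holds. There is a fixed projective local system $W$ on a punctured sphere such that, for an open set of pole positions, the projectivisation of the corresponding local system agrees with $\phi^*W$ away from finitely many points, for some rational map $\phi$.

\begin{thm}\label{thm:ineq}
There is a finite set $Z$ of roots of unity such that, for all $\la\notin Z$ and all $h\in\IC^*$:

a) $\dim V_h\ge3$, and all seven local monodromies of $V_h$ are non-scalar;

b) the group $G_h$ generated by the $R_i^h$ is not virtually abelian;

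c) the tuple $(R^h_1,\dots,R_6^h)$ is not of pull-back type.
\end{thm}

\begin{proof}
We put the twelfth roots of unity into $Z$, and will enlarge it once below.

a) From \eqref{eq:burau},
$$r_1r_2r_3=\la\begin{pmatrix}0&0&1\\-1&0&1\\0&-1&1\end{pmatrix},$$
which has eigenvalues $\la,\pm i\la$. The matrix $C$ is trivial on the three-dimensional space $\ker u$, and induces $(r_1r_2r_3)^2$ on the quotient. So it is diagonalisable, with distinct eigenvalues $1,-\la^2,\la^2$ of multiplicities $3,2,1$. Thus
\begin{equation}\label{eq:dims}
\dim V_h=3,\,4,\,5\quad\text{for}\quad h=1,\,-\la^{-2},\,\la^{-2},
\end{equation}
and $\dim V_h=6$ otherwise. At least two eigenvalues of $hC$ survive on $V_h$, so the monodromy at infinity is non-scalar. The other six are pseudo-reflections.

b) Each $R_i^h$ has determinant $h\la$. For $i=1,2,3$ we have $u^h_{i,i+3}u^h_{i+3,i}=h(\la-1)^2$. Apart from the eigenvalue $1$, the spectrum of $R_i^hR^h_{i+3}$ is therefore that of a $2\times2$ matrix with trace $2h\la+h(\la-1)^2$ and determinant $h^2\la^2$. The eigenvalue $1$ does occur, as $\dim V_h\ge3$. Hence
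\begin{equation}\label{eq:pair}
h\ \text{ and }\ h\la^2\ \text{ are eigenvalues of }R^h_iR^h_{i+3}.
\end{equation}

We first show that $G_h$ is primitive. Otherwise it permutes transitively the summands of a nontrivial decomposition of $V_h$, and some $R_i^h$ moves a summand. Since $R_i^h-1$ has rank one, the summands are lines. A monomial pseudo-reflection is either diagonal, or is an involution that exchanges two lines and fixes the others pointwise. It follows that $h\la=-1$, so $\dim V_h=6$ by \eqref{eq:dims}.

If $R^h_i$ and $R^h_{i+3}$ induced two different transpositions, their product would have order two or three. By \eqref{eq:pair} it has the eigenvalue $-\la$, so this would force $\la^6=1$. Thus the six generators induce at most three different transpositions. These cannot act transitively on six lines, a contradiction.

Now suppose $G_h$ has a normal abelian subgroup of finite index. By primitivity and Clifford's theorem this subgroup is scalar. So some power of each $R_i^h$ is scalar, and hence trivial. All determinants in $G_h$ then lie in a finite group, so $G_h$ contains finitely many scalars and is finite. By Shephard--Todd \cite{ST} there are, up to conjugacy, only finitely many primitive finite reflection groups in dimensions three to six. By \eqref{eq:pair}, $\la$ then lies in a finite set of roots of unity independent of $h$. We add this set to $Z$.

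c) This follows from a), b) and the next lemma.
\end{proof}

In rank two the following bound is due to Diarra \cite{Di}. The count does not depend on the rank.

\begin{lem}
An irreducible tuple of pull-back type, whose group is not virtually abelian, has at most six non-scalar local monodromies (including the one at infinity).
\end{lem}

\begin{proof}
Let $N$ be the number of non-scalar local monodromies; we may assume $N\ge4$. Let $W$ have nontrivial local monodromies at $\ell$ points, of orders $m_1,\dots,m_\ell\in\{2,3,\dots,\infty\}$, and put
$$\chi=\ell-2-\sum 1/m_j.$$
If $\chi\le0$, the orbifold fundamental group is virtually abelian, and so is the projective image of our group. A finite index subgroup then has scalar commutators, necessarily of determinant one. Being finitely generated, that subgroup has centre of finite index. This is excluded, so $\chi>0$.

The $N$ poles lie over the $\ell$ singular points of $W$, and have $N-3$ moduli. There are countably many ramification types, and a map of given type is determined up to finite ambiguity by its branch values. So some $\phi$ has at least $N-3$ branch values outside the $\ell$ points.

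Let $e$ be its degree, and let $n_j$ of the $N$ poles lie over the $j$th point. The other points of that fibre have ramification index divisible by $m_j$, and there are none if $m_j=\infty$. By Riemann--Hurwitz,
$$2e-2\ \ge\ \sum_j(e-n_j)(1-1/m_j)+N-3,$$
that is, $1\ge e\chi+\sum n_j/m_j$. Suppose $n_1$ is the largest of the $n_j$. Using $e\ge n_1$ we get
$$1\ \ge\ (\ell-2)n_1-\sum_{j\ge2}\frac{n_1-n_j}{m_j}.$$
If $\ell\ge4$, the right side is at least $N/2$, since $m_j\ge2$. If $\ell=3$, then $\chi>0$ allows us to assume $m_2\ge2$ and $m_3\ge3$. The right side is then at least $n_1/6+n_2/2+n_3/3\ge N/6$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:ineq} applies to all but finitely many roots of unity $\la$. So it also gives infinitely many examples in which the entries are algebraic integers and all the local monodromies have finite order.
\end{rmk}

\section{An obstruction in every rank}\label{sn:obstruction}

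A \emph{transvection} is a unipotent pseudo-reflection. At $\la=1$ the tuple $\rho_\la(T_{3,3})$ consists of six transvections generating $\SL_2(\IZ)$. It has finite orbit, and its product is $-1$. We will show that some such departure from unipotence is unavoidable.

\begin{thm}\label{thm:obstruction}
Let $\Sigma$ be a punctured surface of any genus, with negative Euler characteristic, and let $\rho:\pi_1(\Sigma)\to\GL_r(\IC)$ be irreducible. Suppose every local monodromy of $\rho$ is unipotent, and at least one is a transvection. Then the conjugacy class of $\rho$ has infinite orbit under the mapping class group.
\end{thm}

The example above shows that the eigenvalue $-1$ cannot be allowed. Its symmetric square is irreducible and unipotent at every puncture, so the rank one condition cannot be relaxed to rank two.

We need two results from nonabelian Hodge theory.

\begin{itemize}
\item (Mochizuki \cite{Mo}.) A semisimple local system on a smooth quasi-projective variety has a tame pure imaginary pluriharmonic metric. Its Higgs bundle extends across a normal crossing boundary as a locally free parabolic bundle, with a logarithmic Higgs field $\theta$ satisfying $\theta\wedge\theta=0$. This is compatible with restriction to a curve meeting the boundary transversally at smooth points.
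\item (Simpson \cite{Si}.) On a curve, suppose the local system is irreducible with unipotent local monodromies. Then the parabolic structure is trivial and the Higgs bundle is stable of degree zero. Each residue is nilpotent, with the same Jordan type as the logarithm of the local monodromy.
\end{itemize}

\begin{proof}
Suppose the orbit is finite, and let the monodromy $M$ at the puncture $a$ be a transvection.

First we extend $\rho$ over a family. Let $B$ be a smooth connected variety which is a finite \'etale cover of the moduli space of pointed curves with a nonzero tangent vector at $a$. The tangent vector provides a base point on each fibre. So the universal punctured curve over $B$ has fundamental group $\pi_1(\Sigma)\rtimes\pi_1(B)$, and $\pi_1(B)$ fixes the loop around $a$.

Choose $B$ so that $\pi_1(B)$ fixes the class of $\rho$. Each element of $\pi_1(B)$ then has an intertwiner, unique up to a scalar. This commutes with $M$, so we may normalise it to be the identity on the line $\operatorname{Im}(M-1)$. The normalised intertwiners extend $\rho$ to an irreducible local system on the total space. Let $\theta$ be its Higgs field.

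Now restrict to a small disc in $B$ along which the compact curve $Y$ and the other punctures are fixed, while $a$ moves. On the central fibre we obtain a stable Higgs bundle $(\mathcal E,\varphi)$ of degree zero, together with an endomorphism
$$\psi=\theta(\partial/\partial a)$$
which commutes with $\varphi$ and is holomorphic away from $a$. Near $a$ write $\theta=F\,d\log(z-a)+H\,da$, with $F,H$ holomorphic. Then
\begin{equation}\label{eq:local}
\varphi(\partial_z)=\frac{F}{z-a},\qquad \psi=-\frac{F}{z-a}+H.
\end{equation}
The residue $F(a)$ has rank one. So $\psi$ has a pole at $a$, but each of its minors has at most a simple pole there.

We claim that the characteristic polynomial $t^r+c_1t^{r-1}+\dots+c_r$ of $\psi$ is constant. If not, let $m$ be least such that $c_m$ has a pole. The Newton polygon shows that exactly $m$ eigenvalues are unbounded near $a$. They grow like $(z-a)^{-1/m}$, are simple, and form a single branch. Let $\widetilde Y$ be the compact normalisation of the component of the spectral curve containing this branch. The eigenvalue $t$ has exactly one pole on $\widetilde Y$, and it is simple. Hence $\widetilde Y\cong\IP^1$.

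As $\varphi$ commutes with $\psi$, it acts on the corresponding eigenline by a meromorphic one-form $\omega$ on $\widetilde Y$. The residues of $\varphi$ are nilpotent, so over each puncture $\omega$ is a logarithmic form times a function vanishing there. Thus $\omega$ is holomorphic, and so zero. But \eqref{eq:local} shows that $t+\omega(\partial_z)$ is an eigenvalue of $H$, hence bounded near the pole of $t$. This contradiction proves the claim.

After subtracting one of its constant eigenvalues, we may assume that $\psi$ is generically singular. It is nonzero, since it has a pole. Its kernel $K$ and the saturation $S$ of its image are therefore proper nonzero subbundles of $\mathcal E$, both invariant under $\varphi$. By stability
$$\deg K\le-1,\qquad\deg S\le-1.$$
On the other hand, $\psi$ induces a generic isomorphism from $\mathcal E/K$ to $S$. Its determinant has at most a simple pole at $a$ and no other poles. Hence
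$$0\le\deg S-\deg(\mathcal E/K)+1=\deg S+\deg K+1\le-1,$$
which is absurd.
\end{proof}

\begin{cor}
Let $Y^\circ$ be a very general hyperbolic punctured curve of given genus and number of punctures. An abelian scheme over $Y^\circ$, of any relative dimension, with semistable reduction at every puncture has no degenerate fibre of toric rank one.
\end{cor}

\begin{proof}
Take the moduli point of $Y^\circ$ outside every proper subvariety defined over $\overline{\mathbb Q}$. The abelian scheme then spreads out over a family of curves dominating the moduli space. So its local system of first cohomology groups has finite mapping class group orbit. This local system is semisimple \cite{De}, and each irreducible summand again has finite orbit.

Semistable reduction means that each local monodromy $M$ is unipotent, and the rank of $M-1$ is the toric rank. If this rank were one at some puncture, one of the summands would contradict Theorem \ref{thm:obstruction}.
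\end{proof}

\end{document}
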